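# Uniqueness in the Square-Integral Turán Problem for Isotropic and Moving Average Correlation Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

The square-integral Turán problem asks for the correlation function of largest $L^2$ norm among those with a prescribed compact support. Garsia, Rodemich and Rumsey treated the real line in 1969. In higher dimensions a maximizer is known to exist, but its uniqueness and form have remained open.

We prove that, in every dimension, exactly one isotropic correlation function of given range is extremal, and that it is the self-convolution of a log-concave kernel. The same holds among real-valued moving average correlation functions supported in any symmetric convex body, and for every integer $L^m$ norm of the spectral density, $m\ge2$.

These results follow from a Brunn–Minkowski inequality, with its equality cases, for the sharp $L^2\to L^{2m}$ Nikolskii constant of a convex body. As an application, we identify the most globally repulsive isotropic determinantal point process when the range is sufficiently short.

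## 1. Introduction

Compactly supported correlation functions produce sparse covariance matrices and are widely used in spatial statistics [15, 18]. Fixing the support limits how much dependence a model can carry. Extremal problems for positive definite functions make this limit precise.

Two such problems have explicit solutions on a ball. Turán's problem maximizes the integral of the correlation function, and the spherical model is extremal [19, 22]. The problem of least curvature at the origin is solved by the self-convolution of a Bessel function [14]. Both objectives are linear in the correlation function.

The square-integral Turán problem maximizes $\int|\phi|^2$ instead. This quantity governs the variance of the empirical variance of a Gaussian random field, and it measures the global repulsiveness of a determinantal point process [2]. The objective is now convex, so convexity does not yield uniqueness. On the line, Garsia, Rodemich and Rumsey [17] characterized the solution and gave an algorithm to compute it. Existence holds in general [12]. Biscio and Lavancier [2, Section 4] review the problem, report uniqueness only for $d=1$, and note that no results on the associated point process problem are available for $d\ge2$.

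A related question concerns the best constant in Nikolskii's inequality $\|F\|_q\le C\|F\|_p$ for band-limited functions; see [20] for a survey. Recent work on extremal functions concerns the point evaluation case $q=\infty$ [5, 21]. The present problem corresponds to $p=2$ and $q=4$.

This paper treats $p=2$ and every even $q\ge4$, for spectra in an arbitrary convex body. We show that the best constant satisfies a Brunn–Minkowski inequality, and that its extremal function is unique up to the obvious symmetries and has a log-concave Fourier transform. This settles uniqueness in the isotropic square-integral Turán problem in every dimension. To our knowledge, these results are new for $d\ge2$.

The proof draws on several earlier ideas. Brascamp and Lieb [6] obtained a Brunn–Minkowski inequality and log-concavity for a linear eigenvalue problem by applying Prékopa's theorem to path integrals. We replace paths by random graphs, generated by random permutations as in the configuration model [4]. Expected partition functions of such graphs are governed by variational problems [28], and Galanis, Štefankovič and Vigoda [16] controlled second moments through the multiplicativity of operator norms. We prove multiplicativity by the Minkowski argument used in [1, 25]. Our contribution is to apply the Prékopa–Leindler inequality to each graph, and to add a vanishing proportion of test vertices that detect individual maximizers.

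Section 2 collects definitions and classical tools. Section 3 contains the main results. Section 4 applies them to isotropic random fields and determinantal point processes, and Section 5 states what remains open.

## 2. Compactly supported correlations and Nikolskii constants

### 2.1. Moving average and isotropic correlation functions

We write $\widehat g(z)=\int g(x)e^{-2\pi i z\cdot x}\,dx$ and $\widetilde g(x)=\overline{g(-x)}$. A *convex body* is a compact convex set with nonempty interior. Functions in $L^2(K)$ are extended by zero outside $K$, and $\|\cdot\|$ is the $L^2$ norm. A *correlation function* is a continuous positive definite function $\phi$ with $\phi(0)=1$. An integer $m\ge2$ is fixed throughout, and we study
$$I_m(\phi)=\int_{\mathbb R^d}\widehat\phi(z)^m\,dz .$$
In particular, $I_2(\phi)=\int|\phi|^2$.

Let $\Omega=-\Omega$ be a convex body. The class $\mathcal C(\Omega)$ of *moving average correlation functions* consists of the finite or countable sums
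$$\phi=\sum_j g_j*\widetilde g_j,\qquad \sum_j\|g_j\|^2=1, \tag{1}$$
where each $g_j\in L^2$ has compact support and each $g_j*\widetilde g_j$ vanishes outside $\Omega$. The kernels may be complex, and their supports may have different shapes.

For $d=1$, this class contains every correlation function supported in $\Omega$. Indeed, the Boas–Kac theorem [3] states that a continuous positive definite function supported in $[-R,R]$ equals $u*\widetilde u$ for some $u\in L^2[-R/2,R/2]$.

Let $B_R$ be the closed centered ball of radius $R$. Then $\mathcal C(B_R)$ contains every isotropic correlation function $\phi$ supported in $B_R$. This is essentially due to Rudin [27] (see also [14]), and we recall the argument.

The function $t\mapsto\widehat\phi(te_1)$ is even and nonnegative, and it is the Fourier transform of a continuous function supported in $[-R,R]$. By Boas–Kac it equals $|\widehat u|^2$ with $u\in L^2[-R/2,R/2]$. By evenness it equals $|A|^2+|B|^2$, where $A$ and $B$ are the even and odd parts of $\widehat u$. The functions
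$$G_0(z)=A(\sqrt{z\cdot z}),\qquad G_j(z)=z_j\frac{B(\sqrt{z\cdot z})}{\sqrt{z\cdot z}},\quad 1\le j\le d,$$
are entire and bounded by $C(1+|z|)e^{\pi R|\operatorname{Im}z|}$, since $|\operatorname{Im}\sqrt{z\cdot z}|\le|\operatorname{Im}z|$. On $\mathbb R^d$ they satisfy $\sum_j|G_j|^2=\widehat\phi\in L^1$. The Paley–Wiener–Schwartz theorem gives $G_j=\widehat g_j$ with $g_j\in L^2(B_{R/2})$, which proves (1).

### 2.2. The Nikolskii constant of a convex body

For a convex body $K$, define
$$T(g)=\int|\widehat g|^{2m}=\|g^{*m}\|^2,\qquad \Lambda(K)=\sup\{T(g):g\in L^2(K),\ \|g\|=1\}.$$
Thus $\Lambda(K)^{1/2m}$ is the best constant in $\|F\|_{2m}\le C\|F\|_2$ for functions with spectrum in $K$.

Since $|\widehat g|^2\le|K|$, we have $\Lambda(K)\le|K|^{m-1}$. The functional $\Lambda$ is monotone under inclusion, and
$$\Lambda(tK+a)=|t|^{d(m-1)}\Lambda(K),\qquad t\ne0,\ a\in\mathbb R^d. \tag{2}$$
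It is therefore continuous in the Hausdorff metric. Since $T(g)\le T(|g|)$, the supremum may be restricted to $g\ge0$. We write $\mathcal E(K)$ for the set of nonnegative maximizers of unit norm.

**Lemma 1.** *Let $K$ be a convex body.*

1. *If $g_n\in L^2(K)$ are nonnegative unit vectors with $T(g_n)\to\Lambda(K)$, then a subsequence converges in $L^2$ to an element of $\mathcal E(K)$.*
2. *Every maximizer $g$, real or complex, is continuous on $K$ and satisfies*
$$\Lambda(K)\,g=g*R_g\ \text{ on }K,\qquad R_g=(g*\widetilde g)^{*(m-1)}. \tag{3}$$
3. *Elements of $\mathcal E(K)$ are strictly positive on $K$, and $\mathcal E(K)$ is compact in $C(K)$.*
4. *If $g,h\in\mathcal E(K)$ and $|\widehat g|=|\widehat h|$, then $g=h$.*

*Proof.* Write $\Lambda=\Lambda(K)$. Along a subsequence, $g_n$ converges weakly to some $g\ge0$, so $\widehat g_n\to\widehat g$ pointwise. Nonnegativity gives $T(g_n)\le\widehat g_n(0)^{2m-2}$. Hence $a=\|g\|^2>0$.

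The Brezis–Lieb lemma [7] gives $T(g_n)=T(g)+T(g_n-g)+o(1)$, and $\|g_n-g\|^2\to1-a$. Therefore $\Lambda\le\Lambda\{a^m+(1-a)^m\}$. This forces $a=1$ and proves the first claim.

Equation (3) is the Euler–Lagrange equation, because $\widehat R_g=|\widehat g|^{2m-2}$. By Young's inequality, $g\mapsto g*R_g$ maps $L^2(K)$ continuously into the bounded continuous functions. This proves the second claim and, together with the first, the compactness in the third.

For $g\in\mathcal E(K)$, the function $R_g$ is continuous, nonnegative and positive near the origin. Suppose that $w\ge0$ is continuous on $K$ and satisfies $\Lambda w=w*R_g$ there. If $w(x)=0$, then $w$ vanishes on a neighborhood of $x$ in $K$. By connectedness, $w$ is strictly positive or identically zero.

Taking $w=g$ proves positivity. For the last claim, note that $R_g=R_h$ and take $w=g-th$ with $t=\min_K g/h$. This function has a zero, so $g=th$, and the normalization gives $t=1$. ∎

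### 2.3. The Prékopa–Leindler inequality

We use the following inequality of Prékopa and Leindler [24, 26]. The equality case is due to Dubuc [13].

**Theorem 1.** *Let $f_0,f_1,f$ be nonnegative integrable functions on $\mathbb R^D$ such that $f((x+y)/2)^2\ge f_0(x)f_1(y)$ for all $x,y$. Then*
$$\Big(\int f\Big)^2\ge\int f_0\int f_1 .$$
*If all three integrals equal one, there are a log-concave function $\psi$ and a vector $w$ such that $f_0=\psi(\cdot-w)$ and $f_1=\psi(\cdot+w)$ almost everywhere.*

We also use the minimax theorem for continuous games [10]. Let $\Delta$ be continuous on a product $P\times Q$ of compact metric spaces, and suppose that $\max_p\int\Delta(p,q)\,d\pi(q)\ge0$ for every probability measure $\pi$ on $Q$. Then some probability measure $\nu$ on $P$ satisfies $\int\Delta(p,q)\,d\nu(p)\ge0$ for every $q$.

## 3. A Brunn–Minkowski inequality that identifies the extremal kernel

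We begin with two lemmas. The first describes all maximizers on a product of convex bodies.

**Lemma 2.** *For convex bodies $K$ and $L$,*
$$\Lambda(K\times L)=\Lambda(K)\Lambda(L),\qquad \mathcal E(K\times L)=\{g\otimes g':g\in\mathcal E(K),\ g'\in\mathcal E(L)\}.$$

*Proof.* Let $\Gamma\in L^2(K\times L)$ have unit norm. Let $A(x,z')$ be its Fourier transform in the second variable, and put $a(x)=\|\Gamma(x,\cdot)\|$. The definition of $\Lambda$ and Minkowski's inequality give
$$
\begin{aligned}
T(\Gamma)&\le\Lambda(K)\int\Big(\int|A(x,z')|^2dx\Big)^m dz'\\
&\le\Lambda(K)\Big\{\int\Big(\int|A(x,z')|^{2m}dz'\Big)^{1/m}dx\Big\}^m\le\Lambda(K)\Lambda(L).
\end{aligned}
$$
Products of maximizers attain this bound.

Now let $\Gamma\in\mathcal E(K\times L)$, which is strictly positive by Lemma 1. Equality in the last step shows that $g_x=\Gamma(x,\cdot)/a(x)$ belongs to $\mathcal E(L)$ for almost every $x$. Equality in Minkowski's inequality shows that the functions $|\widehat g_x|^2$ are proportional. They all have integral one, so they coincide. By Lemma 1(4), $g_x$ does not depend on $x$. Thus $\Gamma=a\otimes g'$ with $g'\in\mathcal E(L)$, and necessarily $a\in\mathcal E(K)$. ∎

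The second lemma expresses a nonlinear supremum through averages of finite-dimensional integrals. Let $X$ be a convex body. Call $\kappa:X^k\times X^k\to(0,\infty)$ *admissible* if it is continuous and
$$\kappa(x,x')=\int\psi_\omega(x)\overline{\psi_\omega(x')}\,d\mu(\omega)$$
for a finite measure $\mu$ and a bounded, jointly measurable function $\psi$. Products of admissible kernels are admissible. Put
$$\kappa[g]=\iint\kappa(x,x')\,g^{\otimes k}(x)\,g^{\otimes k}(x')\,dx\,dx',\qquad S(\kappa)=\sup_{g\ge0,\ \|g\|=1}\kappa[g].$$
For $M=kN$, let $\kappa_N=\kappa^{\otimes N}$, a kernel on $X^M\times X^M$. For a permutation $\sigma$ of $\{1,\dots,M\}$, define
$$Z_\sigma(\kappa)=\int_{X^M}\kappa_N(x,x\circ\sigma)\,dx,\qquad (x\circ\sigma)_i=x_{\sigma(i)} .$$
This is the partition function of a directed graph with $N$ vertices and one variable on each edge. Below, $\mathbb E$ denotes the average over all permutations.

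**Lemma 3.** *If $\kappa$ is admissible, then $\lim_{N\to\infty}\{\mathbb E Z_\sigma(\kappa)\}^{1/N}=S(\kappa)$.*

*Proof.* Let $P$ be the orthogonal projection of $L^2(X^M)$ onto the symmetric functions, and let $\Psi_\omega=\psi_{\omega_1}\otimes\dots\otimes\psi_{\omega_N}$. If $g\ge0$ has unit norm, then $g^{\otimes M}$ is a symmetric unit vector. Hence
$$\mathbb EZ_\sigma(\kappa)=\int\|P\Psi_\omega\|^2d\mu^{\otimes N}\ge\int|\langle\Psi_\omega,g^{\otimes M}\rangle|^2d\mu^{\otimes N}=\kappa[g]^N .$$

For the upper bound, fix $\eta>0$. Partition $X$, up to a null set, into cells $C_1,\dots,C_\ell$ of positive measure and small diameter. There is then a kernel $\kappa^+$, constant on products of cells, with $\kappa\le\kappa^+\le e^\eta\kappa$.

For a word $a\in\{1,\dots,\ell\}^M$, let $C_a=\prod_iC_{a_i}$, and write $\kappa_N^+(a,b)$ for the value of $\kappa_N^+$ on $C_a\times C_b$. Let $W_t$ be the set of words whose letter frequencies are $t=(t_1,\dots,t_\ell)$. If $a\in W_t$, then $a\circ\sigma$ is uniformly distributed on $W_t$. Therefore
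$$\mathbb EZ_\sigma(\kappa)\le\sum_t\frac1{|W_t|}\sum_{a,b\in W_t}|C_a|\,\kappa_N^+(a,b). \tag{4}$$

The function $g_t=\sum_l(t_l/|C_l|)^{1/2}\mathbf 1_{C_l}$ has unit norm. Put $p_t=\prod_lt_l^{Mt_l}$. For $a\in W_t$, the volume $|C_a|$ depends only on $t$, and $g_t^{\otimes M}=(p_t/|C_a|)^{1/2}$ on $C_a$. Consequently,
$$p_t\sum_{a,b\in W_t}|C_a|\,\kappa_N^+(a,b)\le\kappa^+[g_t]^N\le\{e^\eta S(\kappa)\}^N .$$
There are at most $(M+1)^\ell$ frequency vectors, and $|W_t|\,p_t\ge(M+1)^{-\ell}$ by the method of types [11, Section 11.1]. Thus (4) is at most $(M+1)^{2\ell}\{e^\eta S(\kappa)\}^N$. Let $N\to\infty$ and then $\eta\to0$. ∎

We can now prove the key inequality, together with the structure of its equality case.

**Theorem 2.** *Let $K_0,K_1\subset\mathbb R^d$ be convex bodies and $K=(K_0+K_1)/2$. Then*
$$\Lambda(K)^2\ge\Lambda(K_0)\Lambda(K_1). \tag{5}$$
*If equality holds, then any $g_0\in\mathcal E(K_0)$ and $g_1\in\mathcal E(K_1)$ are log-concave and are translates of each other. In particular, $K_1$ is a translate of $K_0$.*

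*Proof.* Fix $g_i\in\mathcal E(K_i)$ for $i=0,1$. Let
$$\gamma_\varepsilon(x)=\varepsilon^{-d/2}e^{-\pi|x|^2/\varepsilon}=\int e^{-\pi\varepsilon|z|^2}e^{2\pi iz\cdot x}\,dz .$$

*Step 1: an inequality with test points.* Fix integers $n\ge1$ and $J\ge0$, and a number $\delta>0$. For $1\le j\le J$, choose $y_j^i\in\operatorname{int}K_i$ and put $y_j=(y_j^0+y_j^1)/2$. Write $h_y=\gamma_\delta(\cdot-y)$. We claim that
$$\prod_{i=0,1}\Big\{T(g_i)^n\prod_j\langle g_i,h_{y_j^i}\rangle^2\Big\}\le\sup_\Gamma\ T(\Gamma)^n\prod_j\langle\Gamma,h_{y_j}\otimes h_{y_j}\rangle^2, \tag{6}$$
where $\Gamma$ ranges over the nonnegative unit vectors of $L^2(K\times K)$.

Put $k=mn+J$, and split $\{1,\dots,mn\}$ into blocks $D_1,\dots,D_n$ of size $m$. For $\mathbf y=(y_1,\dots,y_J)$, define
$$\kappa_{\mathbf y}(x,x')=\prod_{l=1}^n\gamma_\varepsilon\Big(\sum_{s\in D_l}(x_s-x_s')\Big)\prod_{j=1}^Jh_{y_j}(x_{mn+j})\,h_{y_j}(x'_{mn+j}).$$
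This kernel is admissible on every convex body, and
$$\kappa_{\mathbf y}[g]=T_\varepsilon(g)^n\prod_j\langle g,h_{y_j}\rangle^2,\qquad T_\varepsilon(g)=\int|\widehat g(z)|^{2m}e^{-\pi\varepsilon|z|^2}dz .$$

Let $\kappa^0,\kappa^1,\kappa$ denote the kernels with parameters $\mathbf y^0,\mathbf y^1,\mathbf y$ on the bodies $K_0,K_1,K$, respectively. The function $\kappa_{\mathbf y}(x,x')$ is jointly log-concave in $(x,x',\mathbf y)$, and $(K_0^M+K_1^M)/2=K^M$. Theorem 1 in $\mathbb R^{dM}$ therefore gives, for every permutation $\sigma$,
$$Z_\sigma(\kappa^0)\,Z_\sigma(\kappa^1)\le Z_\sigma(\kappa)^2 .$$

The left side equals $Z_\sigma(\kappa^0\otimes\kappa^1)$, computed on $X=K_0\times K_1$. The right side equals $Z_\sigma(\kappa\otimes\kappa)$, computed on $X=K\times K$. Averaging over $\sigma$ and applying Lemma 3 to both sides, we get
$$\kappa^0[g_0]\,\kappa^1[g_1]\le S(\kappa^0\otimes\kappa^1)\le S(\kappa\otimes\kappa).$$
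Since $\gamma_\varepsilon\otimes\gamma_\varepsilon$ is the corresponding Gaussian on $\mathbb R^{2d}$,
$$(\kappa\otimes\kappa)[\Gamma]=T_\varepsilon(\Gamma)^n\prod_j\langle\Gamma,h_{y_j}\otimes h_{y_j}\rangle^2 .$$
Bound $T_\varepsilon(\Gamma)$ by $T(\Gamma)$, and then let $\varepsilon\to0$ on the left. This proves (6).

Taking $J=0$ and $n=1$ in (6), and using Lemma 2, proves (5). From now on we assume equality in (5) and write $\Lambda=\Lambda(K)$.

*Step 2: comparison at finitely many points.* Let
$$c_\delta=\prod_j\langle g_0,h_{y_j^0}\rangle^2\langle g_1,h_{y_j^1}\rangle^2>0 .$$
By (6), for each $n\ge2$ there is a nonnegative unit vector $\Gamma_n$ such that
$$\Big(1-\frac1n\Big)c_\delta\le\Big(\frac{T(\Gamma_n)}{\Lambda^2}\Big)^n\prod_j\langle\Gamma_n,h_{y_j}\otimes h_{y_j}\rangle^2 .$$
The last product is bounded in $n$, and $T(\Gamma_n)\le\Lambda^2$. Hence $T(\Gamma_n)\to\Lambda^2$. By Lemmas 1 and 2, a subsequence converges to $g\otimes g'$ with $g,g'\in\mathcal E(K)$, and so
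$$c_\delta\le\prod_j\langle g,h_{y_j}\rangle^2\langle g',h_{y_j}\rangle^2 .$$
One of $g$ and $g'$, which we call $g_\delta$, therefore satisfies $c_\delta\le\prod_j\langle g_\delta,h_{y_j}\rangle^4$.

Now let $\delta\to0$. The set $\mathcal E(K)$ is compact in $C(K)$, and all the test points are interior points of their bodies. We obtain some $g\in\mathcal E(K)$ with
$$\prod_jg(y_j)^2\ge\prod_jg_0(y_j^0)\,g_1(y_j^1). \tag{7}$$

*Step 3: comparison at all points.* By Lemma 1, the function
$$\Delta(g;y^0,y^1)=2\log g\Big(\frac{y^0+y^1}2\Big)-\log g_0(y^0)-\log g_1(y^1)$$
is continuous on the compact space $\mathcal E(K)\times K_0\times K_1$. Inequality (7) says that $\max_g\int\Delta\,d\pi\ge0$ whenever $\pi$ is the empirical measure of finitely many interior pairs, with repetitions allowed. These measures are weakly dense, and $\pi\mapsto\max_g\int\Delta\,d\pi$ is weakly continuous. The inequality thus holds for every probability measure $\pi$ on $K_0\times K_1$.

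The minimax theorem provides a probability measure $\nu$ on $\mathcal E(K)$ with $\int\Delta\,d\nu\ge0$ at every pair $(y^0,y^1)$. Define
$$G(x)=\exp\int\log g(x)\,d\nu(g),\qquad x\in K,$$
and let $G=0$ elsewhere. Then
$$G\Big(\frac{y^0+y^1}2\Big)^2\ge g_0(y^0)\,g_1(y^1)\qquad\text{for all }y^0,y^1\in\mathbb R^d .$$
Theorem 1, applied to $g_0^2$, $g_1^2$ and $G^2$, gives $\int G^2\ge1$. On the other hand, Jensen's inequality gives $G^2\le\int g^2\,d\nu$, so $\int G^2\le1$.

The equality case of Theorem 1 now shows that $g_0^2$ and $g_1^2$ agree almost everywhere with translates of one log-concave function. Each $g_i$ is continuous and strictly positive on $K_i$, and the conclusion follows. ∎

**Theorem 3.** *Let $K,K_0,K_1\subset\mathbb R^d$ be convex bodies.*

1. *The set $\mathcal E(K)$ has exactly one element $g_K$, and $g_K$ is log-concave. The maximizers of unit norm for $\Lambda(K)$ are precisely the functions $c\,e^{2\pi ib\cdot x}g_K(x)$ with $|c|=1$ and $b\in\mathbb R^d$.*
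2. *With $\alpha=1/\{d(m-1)\}$,*
$$\Lambda(K_0+K_1)^\alpha\ge\Lambda(K_0)^\alpha+\Lambda(K_1)^\alpha .$$
*Equality holds if and only if $K_1=tK_0+a$ for some $t>0$ and $a\in\mathbb R^d$.*

*Proof.* Apply Theorem 2 with $K_0=K_1=K$. Any two elements of $\mathcal E(K)$ are log-concave and are translates of each other. Both have support $K$, so they coincide.

Let $h$ be a complex maximizer of unit norm. Then $|h|\in\mathcal E(K)$. By Lemma 1 and the convexity of $K$, we can write $h=g_Ke^{i\theta}$ with $\theta$ continuous on $K$.

The continuous functions $|h^{*m}|\le g_K^{*m}$ have the same $L^2$ norm, so they are equal everywhere. By equality in the triangle inequality, $\exp\{i\sum_{s=1}^m\theta(x_s)\}$ depends only on $\sum_sx_s$ when all $x_s\in\operatorname{int}K$. Hence
$$\theta(x)+\theta(y)-2\theta\Big(\frac{x+y}2\Big)\in2\pi\mathbb Z,\qquad x,y\in\operatorname{int}K .$$
This expression is continuous and vanishes when $x=y$, so it vanishes identically. Thus $\theta$ is affine. Conversely, an affine phase does not change $T$.

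For the second claim, put $r_i=\Lambda(K_i)^\alpha$, $A_i=K_i/r_i$ and
$$f(t)=\log\Lambda\big((1-t)A_0+tA_1\big),\qquad 0\le t\le1 .$$
The function $f$ is continuous, it is midpoint concave by (5), and $f(0)=f(1)=0$ by (2). Hence $f\ge0$. Taking $t=r_1/(r_0+r_1)$ and using (2) gives the inequality.

If equality holds, the concave function $f$ vanishes at an interior point and thus identically. In particular $f(1/2)=0$, and Theorem 2 shows that $A_1$ is a translate of $A_0$. The converse follows from (2). ∎

For a convex body $\Omega=-\Omega$, uniqueness implies that $g_{\Omega/2}$ is even. We define
$$\phi_\Omega=g_{\Omega/2}*g_{\Omega/2}.$$
This function belongs to $\mathcal C(\Omega)$, and it is log-concave because convolution preserves log-concavity [26]. Our main result states that it is the extremal correlation function.

**Theorem 4.** *Let $\Omega=-\Omega$ be a convex body in $\mathbb R^d$, and let $m\ge2$ be an integer. Every $\phi\in\mathcal C(\Omega)$ satisfies*
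$$I_m(\phi)\le\Lambda(\Omega/2).$$
*Equality holds if and only if $\phi(x)=e^{2\pi ib\cdot x}\phi_\Omega(x)$ for some $b\in\mathbb R^d$. In particular, $\phi_\Omega$ is the only real-valued maximizer.*

*Proof.* Write $\phi$ as in (1), omitting zero terms, and let $K_j$ be the convex hull of the support of $g_j$. By the Titchmarsh–Lions theorem of supports [23, Theorem 4.3.3], the convex hull of the support of $g_j*\widetilde g_j$ is $K_j-K_j$. Hence $K_j-K_j\subset\Omega$. Since $\Lambda(-K_j)=\Lambda(K_j)$, inequality (5) gives
$$\frac{T(g_j)}{\|g_j\|^{2m}}\le\Lambda(K_j)\le\Lambda\Big(\frac{K_j-K_j}2\Big)\le\Lambda(\Omega/2). \tag{8}$$
By Minkowski's inequality,
$$I_m(\phi)^{1/m}=\Big\|\sum_j|\widehat g_j|^2\Big\|_m\le\sum_jT(g_j)^{1/m}\le\Lambda(\Omega/2)^{1/m}.$$

Suppose that equality holds. Then equality holds throughout (8) for every $j$. By Theorem 2, $-K_j$ is a translate of $K_j$, so $K_j$ is a translate of $(K_j-K_j)/2\subset\Omega/2$. A translate of $g_j/\|g_j\|$ is therefore a maximizer for $\Lambda(\Omega/2)$, and Theorem 3 gives
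$$g_j*\widetilde g_j(x)=\|g_j\|^2e^{2\pi ib_j\cdot x}\phi_\Omega(x).$$
Equality in Minkowski's inequality makes these functions proportional. As $\phi_\Omega>0$ near the origin, all $b_j$ coincide, and their common value is zero if $\phi$ is real-valued. The converse is immediate. ∎

We add three remarks. First, $g_K$ inherits every affine symmetry of $K$, and Lemma 2 gives $g_{K\times L}=g_K\otimes g_L$.

Second, Theorem 4 optimizes over the shape of the kernel's support as well as over the kernel. Many non-symmetric bodies $K$ may satisfy $K-K=\Omega$, as bodies of constant width do when $\Omega$ is a ball. All of them are strictly suboptimal.

Third, Lemma 1 and uniqueness show that every maximizing sequence of nonnegative unit kernels converges to $g_K$ in $L^2$. The associated correlation functions then converge uniformly. Thus any numerical scheme with nonnegative kernels that approximates the optimal value also approximates the solution.

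## 4. Applications

### 4.1. Isotropic random fields with finite range

Write $\phi_R=\phi_{B_R}$, which depends on $d$ and $m$. By uniqueness, the kernel $g_{B_{R/2}}$ is radial, so $\phi_R$ is isotropic. Section 2.1 and Theorem 4 give the following result.

**Corollary 1.** *For every $d\ge1$ and every integer $m\ge2$, the function $\phi_R$ is the unique maximizer of $I_m$ among isotropic correlation functions supported in $B_R$. It is log-concave and radially nonincreasing. The case $m=2$ is the isotropic square-integral Turán problem.*

To interpret this, let $Z$ be a centered stationary Gaussian field with unit variance and compactly supported correlation function $\phi$. The $m$-th cumulant of $\int_DZ(s)^2\,ds$ equals
$$2^{m-1}(m-1)!\int_{D^m}\phi(s_1-s_2)\cdots\phi(s_m-s_1)\,ds .$$
After division by $|D|$, it converges to $2^{m-1}(m-1)!\,I_m(\phi)$ as cubes $D$ increase to $\mathbb R^d$. For $m=2$, it follows that $\phi_R$ is the unique least favorable isotropic model of range $R$ for the empirical variance under increasing domain asymptotics.

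### 4.2. Determinantal point processes

Take $m=2$, and let $\phi$ be a real-valued, compactly supported correlation function. A stationary determinantal point process with kernel $\rho\phi$ exists if and only if $\rho\widehat\phi\le1$. Its intensity is $\rho$, and its global repulsiveness is $\int\phi^2$ [2, Sections 1–2].

**Corollary 2.** *Suppose that $\rho\,\widehat\phi_R(0)\le1$, which holds in particular when $\rho|B_{R/2}|\le1$. Among determinantal point processes of intensity $\rho$ with an isotropic kernel supported in $B_R$, the unique most globally repulsive one has kernel $\rho\phi_R$.*

*Proof.* Since $\phi_R\ge0$, the Cauchy–Schwarz inequality gives
$$\widehat\phi_R\le\widehat\phi_R(0)=\Big(\int g_{B_{R/2}}\Big)^2\le|B_{R/2}| .$$
The kernel $\rho\phi_R$ therefore defines a process under the stated condition, and Corollary 1 applies. ∎

For isotropic kernels, this extends to every dimension the one-dimensional short-range result described in [2, Section 4].

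## 5. Conclusions

The square-integral Turán problem has a unique isotropic solution in every dimension, and this solution is the self-convolution of a log-concave kernel. The same conclusion holds for real-valued moving averages with any symmetric convex range. Both facts come from the equality case of a Brunn–Minkowski inequality for Nikolskii constants.

Three questions are not settled here:

- For $d\ge2$, anisotropic correlation functions without a representation (1) are not covered.
- The proof requires an integer $m$, since each factor of $T$ becomes an edge at a vertex of the graph.
- We have no closed form for $g_K$, and we do not exclude nonnegative solutions of (3), with a smaller constant in place of $\Lambda(K)$, that are not maximizers.
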